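\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Large Deviations for Realized Covariance under Stochastic Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a functional large deviation principle for realized covariance, jointly with integrated covariance, when the volatility is stochastic and may be correlated with the prices. The volatility is a bounded, uniformly elliptic function of a nondegenerate diffusion or Volterra factor. For one asset and any Hurst index, the rate function is the convex conjugate of an integrated pointwise supremum over the values of the factor. For several assets driven by a diffusion, an additional geodesic term appears, and the rate function need not be convex. As an application, we compute the exponential decay rate for the estimation error of realized variance, and we show that the decay is subexponential in the Heston and rough Bergomi models.
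\end{abstract}

\section{Introduction}
Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,(\F_t),\Pp)$ satisfying the usual conditions. Fix $H\in(0,1)$ and put $K(t):=t^{H-1/2}$ for $t>0$ and $K(t):=0$ for $t\le0$. We consider any continuous adapted processes $X$ in $\R^d$ and $Z$ in $\R^m$ such that, for $t\in[0,1]$,
\begin{equation}\label{eq:model}
\begin{gathered}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma(s,Z_s)\,dW_s,\\
Z_t=z_0+\int_0^tK(t-s)\,dU_s,\qquad
U_t:=\int_0^t\beta_s\,ds+\int_0^t\gamma(s,Z_s)\,dW_s.
\end{gathered}
\end{equation}
Here $z_0\in\R^m$, the drifts $b,\beta$ are progressively measurable, and $\sigma,\gamma$ are deterministic matrix functions of sizes $d\times m$ and $m\times m$. We write $c:=\sigma\sigma^\top$. In financial terms, $X$ is a vector of log-prices and $Z$ is a volatility factor. The case $H=1/2$ contains local and stochastic volatility diffusions, and $H<1/2$ gives rough volatility. Since $W$ drives both equations, prices and volatility may be correlated. This correlation is known as leverage.

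Suppose that $X$ is observed at the times $t_i:=ih$, where $h:=1/n$, and put $\Delta_iX:=X_{t_i}-X_{t_{i-1}}$. The realized and the integrated covariance are the matrix-valued measures
\[
R_n:=\sum_{i=1}^n\Delta_iX(\Delta_iX)^\top\delta_{t_i},\qquad A(dt):=c(t,Z_t)\,dt.
\]
Consistency of $R_n$ and its central limit theory are classical, with or without leverage; see \cite{JP}. Our subject is the behavior of
\begin{equation}\label{eq:problem}
h\log\Pp\bigl((R_n,A)\in\cdot\,\bigr)\qquad\text{as }n\to\infty.
\end{equation}

For deterministic volatility, this problem was solved by Djellout, Guillin and Wu \cite{DGW} for one asset, and by Djellout, Guillin and Samoura \cite{DGS} for two. Kanaya and Otsu \cite{KO} allow a random scalar volatility that is independent of the noise driving the price, which makes it possible to condition on its path. In all these cases one is led to a Gaussian quadratic form. The recent work \cite{DY} on asynchronous sampling also assumes deterministic coefficients and treats stochastic volatility only heuristically. To our knowledge, \eqref{eq:problem} has remained open in the presence of leverage, even for the scalar equation $dX_t=\sigma(X_t)\,dW_t$.

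Our starting point is an idea of Dolinsky \cite{D1,D2}, who computed exponential moments of hedging errors for Brownian motion under discrete trading and under delayed information. On the scale $1/h$, keeping the state variable near a prescribed path costs nothing. One can therefore freeze the coefficients, do a Gaussian computation, and maximize over the state separately at each time. In \cite{D2} this is carried out by a change of measure along deterministic paths for the lower bound, and by Gaussian comparison and successive conditioning for the upper bound. We follow that plan.

For one asset, the resulting pointwise supremum identifies the rate function. For several assets it can give the wrong answer. A diffusion can travel a macroscopic distance between two observations at a cost of order $n$. On the way it visits different covariance matrices, and it can produce an increment more cheaply than any one of them would allow. The cost of such an increment is given by a squared geodesic length, as in Varadhan's small-time asymptotics \cite{Var}. We show that these two mechanisms together determine the rate function. Since this function need not be convex, it cannot be recovered from exponential moments of linear functionals of $(R_n,A)$. We therefore work with the point process of increments as well. For independent increments, the contribution of large summands to the rate function is linear in their size, as was shown in \cite{LS}. Our change of measure combines F\"ollmer's drift \cite{Fol} with a feedback term, in the spirit of the control approach of \cite{BD}.

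Section~\ref{sec:prelim} analyzes the cost obtained by freezing the coefficients. Section~\ref{sec:main} contains the large deviation principle, a nonconvex example and the application to the estimation error. After the estimates of Section~\ref{sec:aux}, we prove the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\section{Preliminary result}\label{sec:prelim}
Unless we say otherwise, the following assumption is in force. The letter $C$ denotes finite constants that do not depend on $n$.

\medskip
\noindent\textbf{Assumption (A).} The functions $\sigma$ and $\gamma$ are bounded and uniformly continuous on $[0,1]\times\R^m$, and $c$ and $\gamma\gamma^\top$ are uniformly positive definite. Moreover, $|b_t|\le C$ and $|\beta_t|\le C(1+|Z_t|)$.

\medskip
For symmetric $d\times d$ matrices write $\theta\cdot q:=\tr(\theta q)$. For positive definite $a$ and $q$, put
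\[
\Lambda(\theta,a):=\begin{cases}-\frac12\log\det(\Id-2\theta a),&2\theta<a^{-1},\\+\infty,&\text{otherwise},\end{cases}
\qquad
F(q,a):=\frac{a^{-1}\cdot q-d-\log\det(a^{-1}q)}2.
\]
Thus $\Lambda(\theta,a)=\log\E[e^{\xi^\top\theta\xi}]$ for $\xi\sim N(0,a)$, and $F(q,a)\ge0$ is the relative entropy of $N(0,q)$ with respect to $N(0,a)$. Diagonalizing $a^{-1}-2\theta$ shows that
\begin{equation}\label{eq:gauss-dual}
\Lambda(\theta,a)=\sup_{q>0}\{\theta\cdot q-F(q,a)\}.
\end{equation}

Let $\M$ be the cone of finite measures on $[0,1]$ with values in the positive semidefinite $d\times d$ matrices. From now on $\theta$ and $\eta$ are continuous symmetric matrix functions on $[0,1]$, and $\langle\theta,\mu\rangle:=\int\theta_t\cdot\mu(dt)$. We give $\M$ the weak topology generated by these pairings. It is metrizable, and the sets on which $|\mu|:=\tr\mu([0,1])$ is at most a given constant are compact. Define
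\begin{align}
\Psi(\theta,\eta)&:=\int_0^1\sup_{z\in\R^m}\bigl\{\Lambda(\theta_t,c(t,z))+\eta_t\cdot c(t,z)\bigr\}\,dt,\label{eq:Psi}\\
G(\mu,\nu)&:=\sup_{\theta,\eta}\bigl\{\langle\theta,\mu\rangle+\langle\eta,\nu\rangle-\Psi(\theta,\eta)\bigr\},\qquad(\mu,\nu)\in\M^2.\label{eq:G}
\end{align}
We call $\theta$ \emph{subcritical} if there is $\alpha\in(0,1)$ with $2\theta_t\le\alpha c(t,z)^{-1}$ for all $t,z$.

A \emph{profile} is a pair $(\varphi,q)$ of bounded measurable functions on $[0,1]$, with $\varphi_t\in\R^m$, $q_t$ positive definite, and $q^{-1}$ bounded. It describes a factor that follows $\varphi$ while the normalized increments have empirical covariance $q$. Its \emph{outcome} and its \emph{cost} are
\[
\bigl(q_t\,dt,\ c(t,\varphi_t)\,dt\bigr)\in\M^2\qquad\text{and}\qquad\int_0^1F(q_t,c(t,\varphi_t))\,dt.
\]
The next result identifies $G$ as the relaxed cost of an outcome. As usual, a good rate function is a nonnegative function with compact sublevel sets.

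\begin{proposition}\label{prop:G}
\begin{enumerate}
\item The function $G$ is a convex good rate function with convex conjugate $\Psi$. The supremum in \eqref{eq:G} may be restricted to subcritical $\theta$.
\item If $G(\mu,\nu)<\infty$, there is a sequence of profiles whose outcomes converge to $(\mu,\nu)$ and whose costs have upper limit at most $G(\mu,\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the triples $(\mu,\nu,x)$ such that $(\mu,\nu)$ is the outcome of a profile of cost at most $x$. Given two profiles and $a\in(0,1)$, use the first on the initial fraction $a$ of each interval of a uniform grid and the second elsewhere. As the mesh tends to zero, outcome and cost converge to the corresponding convex combinations. The closure of our set of triples is therefore the epigraph of a convex lower semicontinuous function $G_0:\M^2\to[0,\infty]$. Its conjugate is
\[
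G_0^*(\theta,\eta)=\sup_{(\varphi,q)}\int_0^1\bigl\{\theta_t\cdot q_t+\eta_t\cdot c(t,\varphi_t)-F(q_t,c(t,\varphi_t))\bigr\}\,dt.
\]
By \eqref{eq:gauss-dual}, $G_0^*\le\Psi$. For the reverse inequality, take a dense sequence of pairs $(z,q)$ and, for each $t$, select the first maximizer of the integrand among the first $k$ pairs. This defines a profile, and monotone convergence as $k\to\infty$ gives $G_0^*=\Psi$.

The cone $\M^2$ is weakly closed among pairs of signed matrix measures. Extending $G_0$ by $+\infty$ and applying the Fenchel--Moreau theorem, we get $G_0=G$. This proves the second assertion and the conjugacy. The choice $\theta=\varepsilon\Id$, $\eta=\Id$ with a small $\varepsilon>0$ yields
\begin{equation}\label{eq:coercive}
G(\mu,\nu)\ge\varepsilon|\mu|+|\nu|-C,
\end{equation}
so $G$ is good.

Finally, suppose $\Psi(\theta,\eta)<\infty$. Then $2\theta_t\le c(t,z)^{-1}$ for almost every $t$ and all $z$, hence for all $t$ by continuity. For $\alpha\in(0,1)$ the function $\alpha\theta$ is subcritical. Also $\Psi(\alpha\theta,\alpha\eta)\le\alpha\Psi(\theta,\eta)$, because $\Psi$ is convex and vanishes at zero. Letting $\alpha\uparrow1$ finishes the proof.
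\end{proof}

Two consequences will be used below. First, for fixed $\theta,\eta$ and $x\in\R$,
\begin{equation}\label{eq:contract}
\inf\bigl\{G(\mu,\nu):\langle\theta,\mu\rangle+\langle\eta,\nu\rangle=x\bigr\}=\sup_{s\in\R}\{sx-\Psi(s\theta,s\eta)\}.
\end{equation}
Indeed, the left side is a convex good rate function of $x$ with conjugate $s\mapsto\Psi(s\theta,s\eta)$. Second, put
\[
j_0(t,v):=\frac12\inf_{z\in\R^m}v^\top c(t,z)^{-1}v.
\]
Since $v^\top\theta_tv\le j_0(t,v)$ for subcritical $\theta$, we have, whenever $\sum_k|v_k|^2<\infty$,
\begin{equation}\label{eq:atoms}
G\Bigl(\mu+\sum_kv_kv_k^\top\delta_{s_k},\nu\Bigr)\le G(\mu,\nu)+\sum_kj_0(s_k,v_k).
\end{equation}

\section{Main results}\label{sec:main}
The quantity $j_0(t,v)$ is the cost of an increment $v$ when the factor stands still. We now let the factor move. Fix $t\in[0,1]$. To a Lipschitz path $\psi:[0,1]\to\R^m$ we associate its \emph{control} $u_r:=\gamma(t,\psi_r)^{-1}\dot\psi_r$, its \emph{length} $\int_0^1|u_r|\,dr$ and its \emph{displacement} $\int_0^1\sigma(t,\psi_r)u_r\,dr$. Let $\ell(t,v)$ be the infimum of the lengths of paths with displacement $v$, both endpoints being free, and set
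\[
j(t,v):=\tfrac12\ell(t,v)^2.
\]
By reparametrization at constant speed, $j(t,v)$ is also the infimum of the \emph{energy} $\frac12\int_0^1|u_r|^2dr$ over the same paths. If $\sigma=\gamma$, as in a local volatility model, then $\ell(t,v)$ is the infimum over $z$ of the distance from $z$ to $z+v$ in the Riemannian metric $c(t,\cdot)^{-1}$. Define
\begin{equation}\label{eq:I}
I(\mu,\nu):=\inf\Bigl\{G(\mu',\nu)+\sum_kj(s_k,v_k):\ \mu=\mu'+\sum_kv_kv_k^\top\delta_{s_k}\Bigr\},
\end{equation}
where $\mu'\in\M$ and $(s_k,v_k)$ is a finite, possibly empty, family in $[0,1]\times\R^d$.

All large deviation principles (LDPs) below have speed $n$. That is, $h\log\Pp(\,\cdot\,)$ is asymptotically at least minus the infimum of the rate function on open sets, and at most minus this infimum on closed sets.

\begin{theorem}\label{thm:main}
Suppose that Assumption (A) holds.
\begin{enumerate}
\item If $H=1/2$, then $(R_n,A)$ satisfies the LDP in $\M^2$ with good rate function $I$.
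\item If $H>1/2$, or if the set $\{c(t,z):z\in\R^m\}$ is convex for every $t$, then $(R_n,A)$ satisfies the LDP in $\M^2$ with good rate function $G$. In particular, this holds for $d=1$ and every $H\in(0,1)$.
\end{enumerate}
\end{theorem}

When $\sigma$ does not depend on $z$, the second part recovers the functional LDP of \cite{DGS}. By the contraction principle \cite[Theorem~4.2.1]{DZ}, the theorem gives an LDP for every continuous function of $(R_n,A)$. We do not settle the case in which $H<1/2$ and the range of $c(t,\cdot)$ is not convex. There our arguments give the lower bound with $G$, but no matching upper bound.

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:aux}--\ref{sec:upper}. Here we show that the geodesic term in \eqref{eq:I} cannot be dropped.

\begin{proposition}\label{prop:example}
Let $d=2$, $m=3$, $H=1/2$, $Z=W$, and
\[
dX^1_t=e^{\sin W^3_t}\,dW^1_t,\qquad dX^2_t=e^{-\sin W^3_t}\,dW^2_t.
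\]
Then $\sum_i\Delta_iX^1\Delta_iX^2$ satisfies the LDP with a good rate function $I_*$ that is not convex, and $I_*(x)/x\to1/\cosh2$ as $x\to\infty$. The corresponding contraction of $G$ is
\[
g(x):=\sup_{|s|<1}\bigl\{sx+\tfrac12\log(1-s^2)\bigr\},
\]
for which $g(x)/x\to1$.
\end{proposition}

\begin{proof}
The statistic is $\langle\theta,R_n\rangle$, where $\theta$ has zero diagonal and off-diagonal entries $1/2$. Since $c$ is diagonal with determinant one, $\Psi(s\theta,0)$ equals $-\frac12\log(1-s^2)$ for $|s|<1$ and $+\infty$ otherwise. The formula for $g$ follows from \eqref{eq:contract}.

Let $\kappa(x)$ be the infimum of $j(t,v)$ over $v^1v^2=x$. Fixing the third coordinate $y$ of the path and minimizing over the first two controls gives
\[
\kappa(x)=\inf_y\Bigl\{\frac12\int_0^1\dot y_r^2\,dr+\frac{|x|}{\varrho(y)}\Bigr\},\qquad
\varrho(y):=\Bigl(\int_0^1e^{2\sin y_r}dr\int_0^1e^{-2\sin y_r}dr\Bigr)^{1/2}.
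\]
So $\kappa$ is a concave nondecreasing function of $|x|$ that vanishes at zero, and it is therefore subadditive. Theorem~\ref{thm:main} and the contraction principle give
\[
I_*(x)=\inf_{x'\in\R}\{g(x-x')+\kappa(x')\}.
\]

We have $\varrho(y)\le\int_0^1\cosh(2\sin y_r)\,dr\le\cosh2$. The value $\cosh 2$ is approached by paths that spend almost half of the time at each of $\pm\pi/2$. It is not attained by a continuous path, since $|\sin y|\equiv1$ forces $\varrho(y)=1$. By periodicity and the Arzel\`a--Ascoli theorem, $\varrho$ stays away from $\cosh2$ on every set of paths of bounded energy. With $s_*:=1/\cosh2$, it follows that $\kappa(x)/x\to s_*$ as $x\to\infty$, and that $\kappa(x)-s_*x$ is nonnegative and tends to infinity as $|x|\to\infty$.

Since $s_*<1$, the function $g(x)-s_*x$ is also bounded below and tends to infinity as $|x|\to\infty$. Hence $I_*(x)-s_*x\to\infty$ as $x\to\infty$. Together with $I_*\le\kappa$, this gives $I_*(x)/x\to s_*$. A convex function with this asymptotic slope and with $I_*(0)=0$ would satisfy $I_*(x)\le s_*x$ for $x>0$. Thus $I_*$ is not convex.
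\end{proof}

This example has no leverage. Given $W^3$, the statistic has the form $h\sum_iw_i\xi_i\xi_i'$, with independent standard normal variables $\xi_i,\xi_i'$ and $\max_i|w_i-1|\to0$. By the G\"artner--Ellis theorem, its conditional rate function is $g$ for almost every volatility path. So even for independent volatility, the unconditional rate need not be the infimum of the conditional rates.

Our application concerns the estimation error for one asset. Its second part uses only a local hypothesis.

\medskip
\noindent\textbf{Assumption (B).} There is an open connected set $D\subset\R^m$ containing $z_0$ such that, on $[0,1]\times D$, the functions $\sigma,\gamma$ are continuous and $c,\gamma\gamma^\top$ are positive definite. For each compact $D_0\subset D$, the process $(|b_t|+|\beta_t|)\one_{\{Z_t\in D_0\}}$ is bounded.

\begin{corollary}\label{cor:error}
Let $d=1$, $H\in(0,1)$ and $\mathcal E_n:=\sum_{i=1}^n(\Delta_iX)^2-\int_0^1c(t,Z_t)\,dt$.
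\begin{enumerate}
\item Under Assumption (A), put $\bar c(t):=\sup_zc(t,z)$. Then $\mathcal E_n$ satisfies the LDP with good rate function
\[
x\longmapsto\sup_{s\in\R}\Bigl\{sx-\int_0^1\bigl[\Lambda(s,\bar c(t))-s\bar c(t)\bigr]dt\Bigr\}.
\]
For constant $\bar c$ this equals $\frac12[x/\bar c-\log(1+x/\bar c)]$ if $x>-\bar c$, and $+\infty$ otherwise.
\item Suppose that only Assumption (B) holds and that $\sup_{z\in D}\min_tc(t,z)=\infty$. Then $h\log\Pp(\mathcal E_n\in\mathcal O)\to0$ for every nonempty open $\mathcal O\subset\R$.
\end{enumerate}
\end{corollary}

The second part applies to the Heston, rough Heston and rough Bergomi models, after adding a dummy coordinate to the factor. It shows that the upper bound on the volatility in Assumption (A) cannot simply be removed.

\begin{proof}
For each $s$, the function $a\mapsto\Lambda(s,a)-sa$ is nondecreasing and continuous from $(0,\infty)$ to $[0,\infty]$. The first part follows from Theorem~\ref{thm:main} and \eqref{eq:contract} with $\theta=1$, $\eta=-1$.

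For the second part, fix $x\in\mathcal O$ and a continuous probability density $k$ on $[0,1]$ that vanishes on $[0,1/2]$. Given $a>2|x|\|k\|_\infty$, choose $z\in D$ with $c(\cdot,z)\ge a$. Take a smooth path $\varphi$ in $D$ that equals $z_0$ near $0$ and $z$ on $[1/2,1]$, and put $q_t:=c(t,\varphi_t)+xk(t)$. The outcome of this profile has error $x$, and its cost is at most $x^2\|k\|_\infty^2/a^2$. Apply Lemma~\ref{lem:steer} below, which needs only Assumption (B), and let $a\to\infty$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}
We need some properties of the geodesic cost, followed by exponential estimates on the cells $I_i:=(t_{i-1},t_i]$.

\begin{lemma}\label{lem:j}
The functions $j$ and $j_0$ are continuous and lie between $|v|^2/C$ and $C|v|^2$. Moreover,
\begin{equation}\label{eq:ell}
|\ell(t,v)-\ell(t,v')|\le C|v-v'|,
\end{equation}
and $j_0(t,v)\le(1+o(1))j(t,v)$ as $v\to0$, uniformly in $t$.
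\end{lemma}

\begin{proof}
The continuity of $j_0$ and its bounds are immediate from Assumption (A). For $e\in\R^d$, Peano's theorem gives a solution of $\dot\psi=(\gamma\sigma^\top c^{-1})(t,\psi)e$ from any initial point. It has displacement $e$ and length at most $C|e|$. Appending such a path to a given one proves \eqref{eq:ell} and $\ell(t,v)\le C|v|$. Boundedness of $\sigma$ gives $\ell(t,v)\ge|v|/C$.

If $t$ is replaced by $s$, the length and displacement of a path of length $l$ change by at most $o(1)l$ as $|s-t|\to0$, uniformly over paths. Together with \eqref{eq:ell}, this shows that $j$ is continuous.

Finally, take a path with displacement $v$ and length $l\le C|v|$, starting from $z$. It stays within a constant multiple of $|v|$ from $z$. Hence $|v-\sigma(t,z)\int_0^1u_r\,dr|\le o(1)l$ as $v\to0$. The matrix $c^{-1/2}\sigma$ has orthonormal rows, so $|c(t,z)^{-1/2}v|\le(1+o(1))l$. Taking the infimum over paths proves the last claim.
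\end{proof}

We will use repeatedly that $\E[e^{M_1}]\le e^{a/2}$ if $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_1\le a$. The first part of the next lemma is the Gaussian comparison argument of \cite[Lemma~4.1]{D2}.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item Let $\zeta$ be a random element of a separable Hilbert space. Let $T\ge0$ be a trace class operator such that $\E[e^{\langle g,\zeta\rangle}]\le e^{\langle g,Tg\rangle/2}$ for all $g$. If $a>0$ and $4a\|T\|_{\mathrm{op}}\le1$, then $\E[e^{a\|\zeta\|^2}]\le e^{2a\tr T}$.
\item Let $\|\cdot\|$ be a norm on $\R^d$ with dual norm $\|\cdot\|_*$. If $\E[e^{p\cdot\xi}]\le e^{\|p\|_*^2/2}$ for all $p$, then for $\alpha\in(0,1)$ the moment $\E[e^{\alpha\|\xi\|^2/2}]$ is bounded by a constant depending only on $\alpha$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(e_l)$ be an orthonormal eigenbasis of $T$, with eigenvalues $\lambda_l$. Take $g=\sqrt{2a}\sum_{l\le k}g_le_l$ and integrate the hypothesis over independent standard normal $g_l$. This gives
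\[
\E\bigl[e^{a\sum_{l\le k}\langle e_l,\zeta\rangle^2}\bigr]\le\prod_{l\le k}(1-2a\lambda_l)^{-1/2}\le e^{2a\tr T}.
\]
The first part follows by monotone convergence.

For the second part, choose $\delta\in(0,1)$ with $\alpha<(1-\delta)^2$. The dual unit ball has a $\delta$-net of at most $(1+2/\delta)^d$ points, and the maximum of $p\cdot\xi$ over this net is at least $(1-\delta)\|\xi\|$. Hence $\Pp(\|\xi\|>x)\le(1+2/\delta)^de^{-(1-\delta)^2x^2/2}$, which suffices.
\end{proof}

To measure how well the factor can be frozen, put
\[
\osc_i:=n\int_{I_i}|Z_s-Z_{t_{i-1}}|^2\,ds,\qquad\Omega_L:=\Bigl\{\sup_{t\le1}|Z_t|\le L\sqrt n\Bigr\}.
\]

\begin{lemma}\label{lem:osc}
\begin{enumerate}
\item Both $\limsup_nh\log\Pp(|R_n|>L)$ and $\limsup_nh\log\Pp(\Omega_L^c)$ tend to $-\infty$ as $L\to\infty$.
\item For all $L,\delta>0$, we have $h\log\Pp(\Omega_L\cap\{\sum_i\osc_i>\delta n\})\to-\infty$.
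\item If $H>1/2$, then also $h\log\Pp(\Omega_L\cap\{\max_i\osc_i>\delta\})\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\zeta:=(\int_{I_i}\sigma(s,Z_s)\,dW_s)_{i\le n}\in\R^{nd}$ satisfies the hypothesis of Lemma~\ref{lem:gauss}(1) with $T=Ch\,\Id$. Thus $\E[e^{n|\zeta|^2/(4C)}]\le e^{nd/2}$. Since $|R_n|\le2|\zeta|^2+Ch$, the claim on $R_n$ follows.

Let $Y_t:=\int_0^tK(t-s)\gamma(s,Z_s)\,dW_s$. We have $\int(K(t-r)-K(s-r))^2dr\le C|t-s|^{2H}$, so $Y_t-Y_s$ is sub-Gaussian with variance parameter $C|t-s|^{2H}$. The tail form of Dudley's inequality \cite[Theorem~8.1.6]{Ver} gives $\Pp(\sup|Y|>x)\le Ce^{-x^2/C}$. Also,
\[
|Z_t|\le|z_0|+\sup|Y|+C\int_0^tK(t-s)(1+|Z_s|)\,ds.
\]
Multiply by $e^{-at}$, with $a$ so large that $C\int_0^1K(r)e^{-ar}dr\le1/2$, and take the supremum. We get $\sup|Z|\le C(1+\sup|Y|)$, which completes the first part.

For $s\in I_i$, put $k(r,s):=K(s-r)-K(t_{i-1}-r)$. The norm of $k(\cdot,s)$ in $L^2(I_{i-l})$ is at most
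\[
a_l:=Ch^H(1+l)^{H-3/2}.
\]
This follows by direct integration for $l=0,1$, and from the mean value theorem for $l\ge2$. For every $H\in(0,1)$,
\[
\varepsilon_n:=\sum_{l<n}a_l\to0,\qquad\sum_la_l^2\le Ch^{2H}.
\]
In particular $\int|k(r,s)|\,dr\le\sqrt h\,\varepsilon_n$. On $\Omega_L$, the drift therefore contributes at most $C(1+L)\varepsilon_n$ to $|Z_s-Z_{t_{i-1}}|$, and it can be neglected.

Now define $\zeta\in L^2([0,1];\R^m)$ by $\zeta_s:=\sqrt n(Y_s-Y_{t_{i-1}})$ on $I_i$, and put $(Sf)(s):=\sqrt n\int k(r,s)f(r)\,dr$. By stochastic Fubini, Lemma~\ref{lem:gauss}(1) applies with $T=CSS^*$. On $I_i$ we have $|Sf|\le\sqrt n\sum_la_l\|f\|_{L^2(I_{i-l})}$, so Young's inequality gives $\|S\|_{\mathrm{op}}\le\varepsilon_n$. Moreover, $\tr T\le Cnh^{2H}$. Hence $\E[e^{a\|\zeta\|^2}]\le e^{o(n)}$ for every fixed $a>0$, and Chebyshev's inequality proves the second part.

For the restriction of $\zeta$ to one cell, the corresponding operator has trace, and hence norm, at most $Ch^{2H}$. The same lemma gives $\Pp(\|\zeta\|^2_{L^2(I_i)}>\delta)\le Ce^{-\delta n^{2H}/C}$. A union bound proves the third part.
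\end{proof}

We next freeze the volatility on a cell. Given $\rho>0$, let $\tau_i$ be the infimum of the times $t\in I_i$ at which $n\int_{t_{i-1}}^t|Z_s-Z_{t_{i-1}}|^2ds>\rho$, or $t_i$ if there is none. Set
\[
\sigma_i:=\sigma(t_i,Z_{t_{i-1}}),\qquad\xi_i:=\sqrt n\,\sigma_i\Delta_iW,\qquad
e_i:=\sqrt n\int_{t_{i-1}}^{\tau_i}(\sigma(s,Z_s)-\sigma_i)\,dW_s.
\]
For each $\delta>0$ we have $|\sigma(s,z)-\sigma(t,z')|^2\le\delta+C_\delta(|s-t|+|z-z'|^2)$. So there is a deterministic function $\omega$ with $\omega(0+)=0$ such that, for $h\le\rho$,
\begin{equation}\label{eq:freeze}
\begin{gathered}
n\int_{t_{i-1}}^{\tau_i}|\sigma(s,Z_s)-\sigma_i|^2ds\le\omega(\rho),\\
|\sqrt n\,\Delta_iX-\xi_i-e_i|\le C\sqrt h\quad\text{on }\{\osc_i\le\rho\}.
\end{gathered}
\end{equation}

Theorem~\ref{thm:main} consists of three cases. In each we choose a cost $J$ and events $E_i\in\F_{t_i}$:
\begin{enumerate}
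\item[(a)] $H=1/2$: take $J:=j$ and $E_i:=\{\sup_{I_i}|Z|\le L\sqrt n\}$;
\item[(b)] every $c(t,\cdot)$ has convex range: take $J:=j_0$ and $E_i:=\Omega$;
\item[(c)] $H>1/2$: take $J:=j_0$ and $E_i:=\{\osc_i\le\rho_0\}$.
\end{enumerate}

\begin{lemma}[One-step estimate]\label{lem:step}
Let $\alpha\in(0,1)$ and $L>0$. In each of the cases (a)--(c), there are $\rho_0>0$ and $C<\infty$ such that, for all large $n$ and all $i$,
\[
\E\bigl[e^{\alpha nJ(t_i,\Delta_iX)}\one_{E_i}\mid\F_{t_{i-1}}\bigr]\le C\qquad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
We work conditionally on $\F_{t_{i-1}}$. All constants and error terms are deterministic and uniform in $i$.

\emph{Case (a).} For $\varepsilon>0$ and $y=(z,x)\in\R^{m+d}$, put
\[
\Sigma(s,y):=\begin{pmatrix}\gamma(s,z)&0\\\sigma(s,z)&\varepsilon\Id\end{pmatrix}.
\]
This matrix has a bounded inverse. Let $\mathsf d(y)$ be the infimum of $\int_0^1|\Sigma(t_i,y_r)^{-1}\dot y_r|\,dr$ over Lipschitz paths from $(Z_{t_{i-1}},X_{t_{i-1}})$ to $y$. If the integral equals $l$, then the $z$-component of the path has length at most $l$, and its displacement is within $\varepsilon l$ of $x-X_{t_{i-1}}$. By \eqref{eq:ell},
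\begin{equation}\label{eq:compare}
\ell(t_i,\Delta_iX)\le(1+C_0\varepsilon)\,\mathsf d(Z_{t_i},X_{t_i}),
\end{equation}
where $C_0$ does not depend on $\varepsilon$. Fix $\varepsilon$ with $\alpha(1+C_0\varepsilon)^2<1$. The constants below may depend on $\varepsilon$ and $L$.

The function $\mathsf d$ is Lipschitz with a uniform constant. For a unit vector $e$, a straight segment gives $\mathsf d(y+r\Sigma(t_i,y)e)\le\mathsf d(y)+r+o(r)$ as $r\downarrow0$. Therefore $|\Sigma(t_i,y)^\top\nabla\mathsf d(y)|\le1$ almost everywhere. Let $\mathsf d_h$ be the convolution of $\mathsf d$ with a smooth mollifier at scale $\sqrt h$. Then
\[
|\mathsf d_h-\mathsf d|\le C\sqrt h,\qquad|\nabla\mathsf d_h|\le C,\qquad|\nabla^2\mathsf d_h|\le C/\sqrt h.
\]
By uniform continuity of $\Sigma$, we also have $|\Sigma(s,y)^\top\nabla\mathsf d_h(y)|\le1+o(1)$ for $s\in I_i$ and all $y$.

Apply It\^o's formula to $\mathsf d_h(Z,X)$ on $I_i$. On $E_i$ the drift of $(Z,X)$ is at most $C\sqrt n$, so both finite variation terms are at most $C\sqrt h$. The diffusion matrix of $(Z,X)$ consists of the first $m$ columns of $\Sigma$, so the martingale term has quadratic variation at most $(1+o(1))h$. It follows that
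\[
\Pp\bigl(E_i\cap\{\sqrt n\,\mathsf d(Z_{t_i},X_{t_i})>C+x\}\mid\F_{t_{i-1}}\bigr)\le e^{-x^2/(2+o(1))},\qquad x>0.
\]
Together with \eqref{eq:compare}, this proves the claim.

\emph{Case (b).} Put $\|p\|_*^2:=\sup_zp^\top c(t_i,z)p$, and let $\|\cdot\|$ be the dual norm. The closure of the range of $c(t_i,\cdot)$ is compact and convex. With $a$ running over this set, the minimax theorem gives
\[
j_0(t_i,v)=\min_a\sup_p\bigl\{p\cdot v-\tfrac12p^\top ap\bigr\}=\sup_p\bigl\{p\cdot v-\tfrac12\|p\|_*^2\bigr\}=\tfrac12\|v\|^2.
\]
The martingale part of $\sqrt n\,p\cdot\Delta_iX$ has quadratic variation at most $(1+o(1))\|p\|_*^2$, and the drift part of $\sqrt n\,\Delta_iX$ is $O(\sqrt h)$. Apply Lemma~\ref{lem:gauss}(2) with an exponent in $(\alpha,1)$.

\emph{Case (c).} Put $\|p\|_*:=|\sigma_i^\top p|$. Its dual norm satisfies $j_0(t_i,v)\le\frac12\|v\|^2$. Use \eqref{eq:freeze} with $\rho=\rho_0$. The quadratic variation of $p\cdot(\xi_i+e_i)$ is at most $(1+C\sqrt{\omega(\rho_0)})^2\|p\|_*^2$. Choose $\rho_0$ with $\alpha(1+C\sqrt{\omega(\rho_0)})^2<1$ and apply Lemma~\ref{lem:gauss}(2) again.
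\end{proof}

\section{Lower bound}\label{sec:lower}
The main step is to realize a smooth profile, together with finitely many large increments, by a single change of measure.

\begin{lemma}[Steering the factor]\label{lem:steer}
Suppose that Assumption (B) holds. Let $q$ be a continuous positive definite matrix function on $[0,1]$, and let $\varphi:[0,1]\to D$ be smooth and equal to $z_0$ near $0$.

If $H=1/2$, we also allow $\varphi$ to jump at finitely many distinct times $s_k\in(0,1)$, provided that it is constant on each side of $s_k$ in a neighborhood of $s_k$. In that case let $\psi^k$ be a Lipschitz path in $D$ from $\varphi(s_k-)$ to $\varphi(s_k+)$, with control $u^k$ and displacement $v_k$ at time $s_k$.

Then every neighborhood $\mathcal O$ of $(q_t\,dt+\sum_kv_kv_k^\top\delta_{s_k},\,c(t,\varphi_t)\,dt)$ satisfies
\[
\liminf_{n\to\infty}h\log\Pp\bigl((R_n,A)\in\mathcal O\bigr)\ge-\int_0^1F(q_t,c(t,\varphi_t))\,dt-\frac12\sum_k\int_0^1|u^k_r|^2dr.
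\]
\end{lemma}

\begin{proof}
\emph{Step 1: the reference path.} For $t\in I_i$, write $r(t):=n(t-t_{i-1})$. Call a cell \emph{regular} if it contains no $s_k$. Let $\varphi^n:=\varphi$ on the regular cells, and $\varphi^n_t:=\psi^k_{r(t)}$ on the cell containing $s_k$. For large $n$ this path is Lipschitz. There is a Lipschitz path $w^n$, with $w^n_0=0$ and with derivative bounded on the regular cells uniformly in $n$, such that
\[
\varphi^n_t=z_0+\int_0^tK(t-s)\dot w^n_s\,ds.
\]
If $H=1/2$, take $w^n=\varphi^n-z_0$. Otherwise let $\widetilde K(t):=t^{1/2-H}$. Then $(K*\widetilde K)(t)=C_Ht$ with $C_H>0$, and we take $\dot w^n=C_H^{-1}\widetilde K*\ddot\varphi$.

\emph{Step 2: the change of measure.} In this proof, $\sigma_i,\gamma_i,c_i$ are the values of $\sigma,\gamma,c$ at the deterministic point $(t_{i-1},\varphi^n_{t_{i-1}})$, and $q_i:=q_{t_{i-1}}$. Put
\[
S_i:=\Id+\sigma_i^\top c_i^{-1}(q_i-c_i)c_i^{-1}\sigma_i.
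\]
Since $c_i^{-1/2}\sigma_i$ has orthonormal rows, the eigenvalues of the symmetric matrix $S_i$ are those of $c_i^{-1}q_i$ together with $m-d$ ones. Hence
\begin{equation}\label{eq:S}
\sigma_iS_i\sigma_i^\top=q_i,\qquad\tr S_i-m-\log\det S_i=2F(q_i,c_i).
\end{equation}
For $r\in[0,1]$, let $P_i(r):=\Id+r(S_i-\Id)$ and $\Gamma_i(r):=\gamma_iP_i(r)\gamma_i^{-1}$. These matrices and their inverses are uniformly bounded, and the derivative $\Gamma_i'$ does not depend on $r$.

Put $\lambda:=n^{1/4}$. For a continuous path $x$ and $t\in I_i$, define
\begin{align*}
Y_t(x)&:=x_t-\bigl(1-\lambda(t-t_{i-1})\bigr)x_{t_{i-1}},\\
g_t(x)&:=n\Gamma_i'\Gamma_i(r(t))^{-1}Y_t(x)-\lambda x_{t_{i-1}}.
\end{align*}
The first term of $g$ will change the covariance of the increments. The second will hold the factor near $\varphi^n$.

Let $V:=U-w^n$. Choose $\rho>0$ such that the $\rho$-neighborhoods of all the paths $\varphi^n$ lie in one compact subset of $D$. Let $\tau$ be the first time at which $|V_t|+|Z_t-\varphi^n_t|\ge\rho$, with $\tau=\infty$ if there is none. The process
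\[
u_t:=\one_{\{t<\tau\}}\gamma(t,Z_t)^{-1}\bigl(\dot w^n_t+g_t(V)-\beta_t\bigr)
\]
is bounded for fixed $n$. So $d\Q_n/d\Pp:=\exp(\int_0^1u\cdot dW-\frac12\int_0^1|u|^2dt)$ defines a probability measure, under which $B:=W-\int_0^\cdot u\,dt$ is a Brownian motion. Its relative entropy is $\Ent(\Q_n\mid\Pp)=\frac12\E_{\Q_n}\int_0^1|u_t|^2dt$. Below, $\|\cdot\|_p$ is the norm of $L^p(\Q_n)$, $p\ge2$.

\emph{Step 3: the factor follows the reference path.} Let $\bar Z_t:=Z_t$ for $t<\tau$ and $\bar Z_t:=\varphi^n_t$ for $t\ge\tau$. Up to time $\tau$, the process $V$ coincides with the solution of the linear equation
\begin{equation}\label{eq:Vhat}
d\hat V_t=g_t(\hat V)\,dt+\gamma(t,\bar Z_t)\,dB_t,\qquad\hat V_0=0.
\end{equation}
By variation of constants, $\hat Y:=Y(\hat V)$ is given on $I_i$ by
\begin{equation}\label{eq:Yhat}
\hat Y_t=\Gamma_i(r(t))\int_{t_{i-1}}^t\Gamma_i(r(s))^{-1}\gamma(s,\bar Z_s)\,dB_s.
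\end{equation}
Thus $\|\hat Y_t\|_p\le C_p\sqrt h$, and the variables $\hat Y_{t_i}$ are martingale differences. Since
\begin{equation}\label{eq:AR}
\hat V_{t_i}=(1-\lambda h)\hat V_{t_{i-1}}+\hat Y_{t_i},
\end{equation}
Burkholder's inequality gives $\|\hat V_t\|_p\le C_p\lambda^{-1/2}$, first at the grid points and then for all $t$. In particular, $\|g_t(\hat V)\|_p\le C_p\sqrt n$. We claim that
\begin{equation}\label{eq:incr}
\|\hat V_t-\hat V_s\|_p\le C_p\min\{|t-s|,1/\lambda\}^{1/2}.
\end{equation}
This is clear for $|t-s|\ge1/\lambda$, and it follows from \eqref{eq:Vhat} for $|t-s|\le h$. For grid points with $|t-s|\le1/\lambda$, summing \eqref{eq:AR} gives the bound $C_p(|t-s|^{1/2}+\lambda^{1/2}|t-s|)$, which is enough. The triangle inequality covers the remaining pairs.

Fix $a$ and $a'$ with $(1/2-H)^+<a<a'<1/2$. The right side of \eqref{eq:incr} is at most $C_p\lambda^{a'-1/2}|t-s|^{a'}$. By Kolmogorov's criterion, the $a$-H\"older norm of $\hat V$ tends to zero in $\Q_n$-probability. For $0<t\le\tau\wedge1$, integration by parts gives
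\[
Z_t-\varphi^n_t=\int_0^tK(t-s)\,dV_s=K(t)\hat V_t+\int_0^tK'(t-s)(\hat V_s-\hat V_t)\,ds.
\]
By continuity of the outer expressions, their equality holds simultaneously for all such $t$. The right side is bounded by a constant times the $a$-H\"older norm of $\hat V$. Consequently,
\begin{equation}\label{eq:track}
\Q_n(\tau=\infty)\to1,\qquad\sup_t|\bar Z_t-\varphi^n_t|\to0\quad\text{in $\Q_n$-probability}.
\end{equation}
By bounded convergence, $\sigma(t,\bar Z_t)-\sigma_i$ and $\gamma(t,\bar Z_t)-\gamma_i$ tend to zero in every $L^p(\Q_n)$, uniformly over the regular cells.

\emph{Step 4: increments and entropy.} We have $u_t=\one_{\{t<\tau\}}\hat u_t$, where
\[
\hat u_t:=\gamma(t,\bar Z_t)^{-1}\bigl(\dot w^n_t+g_t(\hat V)-\beta_t\one_{\{t<\tau\}}\bigr).
\]
On $\{\tau=\infty\}$, the increment $\Delta_iX$ differs by $O(h)$ from
\[
\hat\Delta_i:=\int_{I_i}\sigma(t,\bar Z_t)(dB_t+\hat u_t\,dt).
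\]
On the regular cells, \eqref{eq:Yhat}, Step 3 and H\"older's inequality give, uniformly in $t$,
\[
\|\hat u_t-u^0_t\|_2=o(\sqrt n),\qquad u^0_t:=n(S_i-\Id)\int_{t_{i-1}}^tP_i(r(s))^{-1}dB_s.
\]
The feedback term is negligible here because $\lambda\|\hat V_t\|_2=O(n^{1/8})$. It follows that $\|\hat\Delta_i-\Delta_i^0\|_2=o(\sqrt h)$, where by stochastic Fubini
\[
\Delta_i^0:=\sigma_i\Bigl(\Delta_iB+\int_{I_i}u^0_t\,dt\Bigr)=\sigma_iS_i\int_{I_i}P_i(r(s))^{-1}dB_s.
\]
For $x>0$,
\[
\int_0^1\frac{x^2\,dr}{(1+r(x-1))^2}=x,\qquad\int_0^1\frac{(1-r)(x-1)^2}{(1+r(x-1))^2}\,dr=x-1-\log x.
\]
Apply these identities to the eigenvalues of $S_i$ and use \eqref{eq:S}. We find that the $\Delta_i^0$ are independent with laws $N(0,hq_i)$, and that $\frac12\E_{\Q_n}\int_{I_i}|u^0_t|^2dt=F(q_i,c_i)$.

On the cell containing $s_k$ we have $\dot w^n_t=n\dot\psi^k_{r(t)}$. By Step 3, $\|\hat u_t-nu^k_{r(t)}\|_2=o(n)$ uniformly for almost every $t$ in this cell. Hence $\|\hat\Delta_i-v_k\|_2\to0$ there.

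The weak law of large numbers for the variables $\Delta^0_i(\Delta^0_i)^\top$ and \eqref{eq:track} now show that the event $E:=\{(R_n,A)\in\mathcal O\}$ satisfies $\Q_n(E)\to1$. Summing over the cells also gives
\[
\limsup_{n\to\infty}h\Ent(\Q_n\mid\Pp)\le\int_0^1F(q_t,c(t,\varphi_t))\,dt+\frac12\sum_k\int_0^1|u^k_r|^2dr.
\]
The lemma follows from the entropy inequality $\Q_n(E)\log\Pp(E)\ge-\Ent(\Q_n\mid\Pp)-\log2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Assumption (A) implies Assumption (B) with $D=\R^m$. Suppose first that $H=1/2$. Let $\mathcal O$ be an open neighborhood of a point $(\mu,\nu)$ with $I(\mu,\nu)<\infty$, and let $\delta>0$. Choose a decomposition in \eqref{eq:I} whose value is less than $I(\mu,\nu)+\delta$. Each of the following modifications can be made small enough to preserve this strict inequality and to keep the resulting pair of measures in $\mathcal O$.

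First, using the continuity of $j$, move the times $s_k$ to distinct points of $(0,1)$. Choose paths $\psi^k$ with displacement $v_k$ and energy close to $j(s_k,v_k)$. Next, use Proposition~\ref{prop:G} to replace $(\mu',\nu)$ by the outcome of a profile $(\varphi,q)$, and $G(\mu',\nu)$ by its cost. Finally, mollify the profile. Then alter $\varphi$ on short intervals so that it equals $z_0$ near $0$, equals $\psi^k_0$ just before $s_k$, and equals $\psi^k_1$ just after $s_k$. By bounded convergence, this changes the outcome and the cost arbitrarily little.

Lemma~\ref{lem:steer} now gives $\liminf_nh\log\Pp((R_n,A)\in\mathcal O)\ge-I(\mu,\nu)-\delta$. The same argument without jumps gives the lower bound with $G$, for every $H$.
\end{proof}

\section{Upper bound by one-step estimates}\label{sec:upper}
We treat the cases (a)--(c) of Lemma~\ref{lem:step} together. To keep track of large increments, we enlarge the state space.

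Let $N=\sum_k\delta_{(s_k,v_k)}$ denote a locally finite point measure on $[0,1]\times(\R^d\setminus\{0\})$, with multiplicities allowed. When $\sum_k|v_k|^2<\infty$, put $[N]:=\sum_kv_kv_k^\top\delta_{s_k}$. Let $\mathcal X$ be the set of triples $(\mu,\nu,N)$ such that $\mu$, $\nu$ and $\mu-[N]$ belong to $\M$. We use the vague topology for $N$.

The sets $\{|\mu|+|\nu|\le L\}$ are compact in $\mathcal X$. Indeed, on such a set $N$ has at most $L/\varepsilon^2$ atoms with $|v|\ge\varepsilon$, and none with $|v|^2>L$. Vague limits of point measures are point measures. The constraint $\mu-[N]\in\M$ passes to the limit because $N\mapsto\int v^\top\theta_tv\,dN$ is lower semicontinuous for positive semidefinite $\theta$.

Put
\[
N_n:=\sum_{i:\,\Delta_iX\ne0}\delta_{(t_i,\Delta_iX)},\qquad\Xi_n:=(R_n,A,N_n).
\]
Then $[N_n]=R_n$, and $\Xi_n$ is exponentially tight in $\mathcal X$ by Lemma~\ref{lem:osc}(1). We will prove the upper bound for $\Xi_n$ with the function
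\[
\mathcal I(\mu,\nu,N):=G(\mu-[N],\nu)+\int J\,dN.
\]

We first write $\mathcal I$ as a supremum of continuous functions. Fix $\eta$ and a subcritical $\theta$. By Lemma~\ref{lem:j}, for every $\alpha<1$ close enough to $1$ and all sufficiently small $\varepsilon>0$, we have $v^\top\theta_tv\le\alpha J(t,v)$ for $|v|\le\varepsilon$. Let $\chi:\R^d\to[0,1]$ be continuous, equal to $0$ for $|v|\le\varepsilon/2$ and to $1$ for $|v|\ge\varepsilon$. Define
\begin{align*}
f(t,v)&:=(1-\chi(v))\,v^\top\theta_tv+\chi(v)\,\alpha J(t,v)\le\alpha J(t,v),\\
\Phi(\mu,\nu,N)&:=\langle\theta,\mu-[N]\rangle+\langle\eta,\nu\rangle+\int f\,dN-\Psi(\theta,\eta).
\end{align*}
The function $\Phi$ depends on $N$ only through the integral of $f(t,v)-v^\top\theta_tv$, which vanishes near $v=0$. Along a convergent sequence in $\mathcal X$ the atoms stay bounded, so $\Phi$ is continuous. Clearly $\Phi\le\mathcal I$. Let $\varepsilon\downarrow0$ and then $\alpha\uparrow1$, using $|f|\le C|v|^2$ and dominated convergence. By Proposition~\ref{prop:G}(1), we obtain
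\begin{equation}\label{eq:sup}
\mathcal I=\sup\Phi,
\end{equation}
the supremum being over all the choices just made. Hence $\mathcal I$ is lower semicontinuous. By \eqref{eq:coercive} and $J\ge|v|^2/C$, it is a good rate function.

Next we show that, for each such $\Phi$ and each $x\in\R$,
\begin{equation}\label{eq:key}
\limsup_{n\to\infty}h\log\Pp(\Phi(\Xi_n)>x)\le-x.
\end{equation}
We have $\Phi(\Xi_n)=h\sum_iT_i-\Psi(\theta,\eta)$, where
\[
T_i:=nf(t_i,\Delta_iX)+n\int_{I_i}\eta_s\cdot c(s,Z_s)\,ds.
\]
Fix $L,\delta>0$ and $p>1$ with $p\alpha<1$. Lemma~\ref{lem:step} provides events $E_i$ and a constant $C_1\ge1$ such that, for large $n$,
\begin{equation}\label{eq:ui}
\E[e^{pT_i}\one_{E_i}\mid\F_{t_{i-1}}]\le C_1.
\end{equation}
Let $\pi(t)$ be the integrand in \eqref{eq:Psi}. It is finite and continuous, since $\theta$ is subcritical. With $\sigma_i$ and $\xi_i$ as in \eqref{eq:freeze}, the frozen variable
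\[
T_i^0:=\xi_i^\top\theta_{t_i}\xi_i+\eta_{t_i}\cdot\sigma_i\sigma_i^\top
\]
satisfies $\E[e^{T_i^0}\mid\F_{t_{i-1}}]\le e^{\pi(t_i)}$.

Conditionally on $\F_{t_{i-1}}$, the second moments of $\xi_i$ and $e_i$ are at most $C$ and $\omega(\rho)$. The conditional probability of $\{|\Delta_iX|>\varepsilon/2\}$ is $O(h)$. On $\{\osc_i\le\rho\}$, the terms involving $\eta$ in $T_i$ and $T^0_i$ differ by at most $C\sqrt{\omega(\rho)}+o(1)$. By \eqref{eq:freeze} and Chebyshev's inequality, for any $\delta'>0$ we can therefore choose $\rho>0$ such that
\[
\Pp\bigl(\osc_i\le\rho,\ T_i>T_i^0+\delta\mid\F_{t_{i-1}}\bigr)\le\delta'
\]
for all large $n$ and all $i$. We penalize the cells with $\osc_i>\rho$ by a constant $M>0$. H\"older's inequality and \eqref{eq:ui} give
\begin{equation}\label{eq:cell}
\E\bigl[e^{T_i-M\one_{\{\osc_i>\rho\}}}\one_{E_i}\mid\F_{t_{i-1}}\bigr]
\le e^{\pi(t_i)+\delta}+C_1(\delta')^{1-1/p}+C_1e^{-M}\le e^{\pi(t_i)+2\delta},
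\end{equation}
provided that $\delta'$ is small and $M$ is large.

On the event
\[
\Omega^*:=\bigcap_iE_i\cap\Bigl\{\sum_i\osc_i\le\delta\rho n/M\Bigr\},
\]
the penalties add up to at most $\delta n$. Applying \eqref{eq:cell} for $i=n,n-1,\dots,1$, we get
\[
\E\bigl[e^{\sum_iT_i}\one_{\Omega^*}\bigr]\le\exp\Bigl(\sum_i\pi(t_i)+3\delta n\Bigr).
\]
By Lemma~\ref{lem:osc}(2)--(3), $h\log\Pp(\Omega_L\setminus\Omega^*)\to-\infty$. Since $h\sum_i\pi(t_i)\to\Psi(\theta,\eta)$, Chebyshev's inequality shows that the left side of \eqref{eq:key} is at most
\[
\max\Bigl\{3\delta-x,\ \limsup_{n\to\infty}h\log\Pp(\Omega_L^c)\Bigr\}.
\]
Letting $\delta\downarrow0$ and $L\to\infty$ and using Lemma~\ref{lem:osc}(1) proves \eqref{eq:key}.

Now let $\mathcal K\subset\mathcal X$ be compact and let $x<\inf_{\mathcal K}\mathcal I$. By \eqref{eq:sup}, finitely many open sets of the form $\{\Phi>x\}$ cover $\mathcal K$. So \eqref{eq:key} gives the upper bound for $\Xi_n$ on compact sets, and exponential tightness extends it to closed sets. Projecting onto the first two coordinates, we obtain the upper bound for $(R_n,A)$ with the good rate function
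\[
\widetilde I(\mu,\nu):=\inf\{\mathcal I(\mu,\nu,N):(\mu,\nu,N)\in\mathcal X\}.
\]

It remains to identify $\widetilde I$. In cases (b) and (c), the choice $N=0$ gives $\widetilde I\le G$, and \eqref{eq:atoms} gives $\widetilde I\ge G$. In case (a), finite point measures give $\widetilde I\le I$. Conversely, let $N=\sum_k\delta_{(s_k,v_k)}$ be admissible. Keep the first $l$ atoms as jumps in \eqref{eq:I} and absorb the others into $\mu'$. By \eqref{eq:atoms},
\[
I(\mu,\nu)\le\mathcal I(\mu,\nu,N)+C\sum_{k>l}|v_k|^2.
\]
Letting $l\to\infty$ shows that $\widetilde I=I$. In particular $I$ is a good rate function, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
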